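# Ageing exponents of the critical Ising spin glass beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ageing of the short-range Ising spin glass quenched to its critical point is analysed in $d=6-\varepsilon$ dimensions. The autocorrelation and autoresponse exponents and the limit fluctuation-dissipation ratio are obtained to first order in $\varepsilon$, as explicit convergent integrals which do not involve the distribution of the couplings. Estimating two of these integrals by interpolation gives $\lambda/z\approx 5/4-0.51\,\varepsilon$ and $X_\infty\approx 1/3-0.17\,\varepsilon$. The distribution enters only through a slowly decaying correction to scaling.

---

A large spin system cooled suddenly from infinite temperature to its critical point stays out of equilibrium at all finite times. Its autocorrelation $C$ and autoresponse $R$ (into which we absorb a factor $T_c$) depend on both the observation time $t$ and the waiting time $s$. At large times one expects

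$$
C=s^{-b}f_C(t/s),\qquad R=s^{-1-a}f_R(t/s),\qquad f_{C,R}(y)\sim y^{-\lambda_{C,R}/z}\quad(y\to\infty).\tag{1}
$$

The distance from equilibrium is measured by $X_\infty$, the limit of $R/\partial_sC$ for $t\gg s\gg1$. In ferromagnets, $\lambda_C=\lambda_R$ and $X_\infty$ are universal and are known from $\varepsilon$-expansions [1–3].

Much less is known for the Ising spin glass, ${\cal H}=-\sum_{(i,j)}J_{ij}\sigma_i\sigma_j$. Henkel and Pleimling [4] observed the scaling (1) in $3D$ and $4D$, but measured different exponents and different $X_\infty$ for binary and gaussian couplings; see also [5]. Equilibrium simulations have since supported universality [6]. With revised values of $T_c$, Romá [7] found agreement between these two distributions in $3D$, but left the universality of $\lambda_C/z$ and $X_\infty$ open.

Analytical work on this quench has been confined to mean-field theory, where $\lambda/z=5/4$ and $X_\infty=1/3$ [8,9]. For the Sherrington–Kirkpatrick model, a recent preprint proves that binary and gaussian couplings give the same finite-size scaling limit of the quench autocorrelation [10]. The existing expansions about $d=6$ treat only equilibrium dynamics [11,12].

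In this letter we compute the first correction to mean-field ageing. Up to terms of order $\varepsilon^2$,

$$
a=b=\tfrac12-\tfrac18(1+I)\,\varepsilon=\tfrac12-0.299\,\varepsilon,\tag{2}
$$

$$
\frac{\lambda_C}{z}=\frac{\lambda_R}{z}=\frac54-\Big[\frac{3+5I}{16}-\frac{A_1+A_2}{2}\Big]\varepsilon=\frac54-\Big[0.545-\frac{A_2}{2}\Big]\varepsilon,\tag{3}
$$

$$
X_\infty=\frac13-\Big[\frac1{18}-\frac{4(A_1+A_2)}{9}-\frac{B_1+B_2}{6}\Big]\varepsilon=\frac13-\Big[0.227-\frac{4A_2}{9}-\frac{B_2}{6}\Big]\varepsilon.\tag{4}
$$

The pure numbers $I$, $A_j$, $B_j$ are defined in (14) and (19). Equations (3) and (4) are our main results. They are derived by the perturbative renormalization group and are not theorems on the lattice model. The remainders $A_2,B_2$ are given exactly as integrals, but we only estimate their values, without an error bound. All quadratures were done by hand.

We consider local, reversible, non-conserved dynamics, such as the heat-bath rule. The couplings are symmetrically distributed, with bounded support or gaussian tails, so that the flipping times of strong bonds have finite moments. We follow the functional approach of [11,12], and combine each spin with its response field into a superfield $\phi_i(1)$ [13].

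After the disorder average, the $2n$-th cumulant of the couplings multiplies $(\int{\rm d}1\,\phi_i\phi_j)^{2n}$. The term $n=1$ is decoupled by a field $Q(x;1,2)$. The higher cumulants involve fields with four or more time arguments. These stay massive at $T_c$ and only change the coefficients of local terms in $Q$. By spin-reversal symmetry, each time argument occurs an even number of times in such a term.

With the dimensions $[\nabla]=1$, $[Q]=2$, $[\partial_t]=4$, the terms of dimension at most six are ${\rm Tr}\,Q^2$, those displayed in (5), and terms containing the equal-time element ${\rm diag}\,Q=Q(1,1)$. The square of the latter is relevant (compare the quantum analogue [14]) and freezes ${\rm diag}\,Q$, as does the fixed length of an Ising spin. A shift of $Q$ removes ${\rm Tr}\,Q^2$, and at $T_c$ the frozen value is zero. There remains

$$
{\cal S}=\frac1g\int{\rm d}^dx\;{\rm Tr}\Big[\tfrac14(\nabla Q)^2+\tfrac16Q^3-\tfrac12(K+\mu)Q\Big],\tag{5}
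$$

where the Lagrange multiplier $\mu(x,t)$ enforces ${\rm diag}\,Q=0$. Apart from $T_c$ and the choice of units, the distribution enters only through $g$.

A kernel $Y$ has a retarded part $Y^R(t,s)$, with transpose $Y^A$, and a symmetric part $Y^C(t,s)$. The matrix product and the pointwise product are

$$
YZ=(Y^RZ^R,\;Y^RZ^C+Y^CZ^A),\qquad Y\circ Z=(Y^RZ^C+Y^CZ^R,\;Y^CZ^C),
$$

and ${\rm diag}\,Y=Y^C(t,t)$. In this notation $K=(\partial_t,-2\delta)$, and $\langle Q\rangle=-(R,C)$ at large time differences. We call a kernel *local* if it is a multiplication by a function of time. Local terms can be absorbed into $\mu$.

We first recall the saddle point, $Q^2=K_0:=K+\mu_0(t)$. It is built from the modes $g_p=(p^2+K_0)^{-1}$ through

$$
P_L:=e^{-LQ}=\frac2\pi\int_0^\infty{\rm d}p\;p\sin(pL)\,g_p .
$$

With $\gamma(t)=\exp(2\int^t\mu_0)$, the constraint states that the finite part of $\int_0^t{\rm d}v\,\gamma(v)(t-v)^{-3/2}$ vanishes. Hence $\gamma\propto t^{-1/2}$ and $\mu_0=-1/4t$. The variance of the initial state only adds a subleading term $\propto\delta(v)$. Writing $h_L(x)=L\,e^{-L^2/4x}/(2\sqrt\pi\,x^{3/2})$, we have for $t>s$

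$$
\begin{aligned}
P_L^R&=(t/s)^{1/4}\,h_L(t-s),\\
P_L^C&=2(ts)^{1/4}\int_0^s\frac{{\rm d}v}{\sqrt v}\,h_L(t+s-2v)
=\frac{\sqrt2\,(ts)^{1/4}}{\sqrt{t+s}}\,e^{-\frac{L^2}{4(t+s)}}\,{\rm erf}\Big(L\sqrt{\tfrac{s}{2(t^2-s^2)}}\Big).
\end{aligned}\tag{6}
$$

The terms linear in $L$ give

$$
R=\frac{(t/s)^{1/4}}{2\sqrt\pi\,(t-s)^{3/2}},\qquad C=\frac{2\,t^{1/4}s^{3/4}}{\sqrt\pi\,(t+s)\sqrt{t-s}},\tag{7}
$$

and thus the mean-field values in (2)–(4).

Next, we turn to fluctuations about this ageing state, with squared momentum $\kappa=k^2$. The inverse of $Y\mapsto\kappa Y+QY+YQ$ is

$$
G_\kappa Y=\int_0^\infty{\rm d}L\,e^{-\kappa L}P_LYP_L .
$$

The fluctuations of $\mu$ are governed by

$$
\Pi_\kappa=\int_0^\infty{\rm d}L\,e^{-\kappa L}\,P_L\circ P_L,\qquad D_\kappa=\Pi_\kappa^{-1}.\tag{8}
$$

Thus $D^R$ is the inverse of the explicit Volterra kernel $\Pi^R$, and $D^C=-D^R\Pi^CD^A$. At $\kappa=0$,

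$$
\Pi_0^R=\sqrt{\frac{2s}{\pi t(t-s)}},\qquad \Pi_0^C=2\sqrt{\frac{2ts}{\pi(t+s)}}\,\arcsin\frac st .\tag{9}
$$

The first is an Abel kernel and $\Pi^R_\kappa-\Pi_0^R$ is bounded, so $D_\kappa$ can be constructed by Volterra iteration.

Conditioning the gaussian fluctuations on ${\rm diag}\,\delta Q=0$ gives

$$
\langle\delta Q_{12}\,\delta Q_{34}\rangle=g\,\big[G_{12,34}+G_{12,43}-2(GDG)_{12,34}\big].
$$

The equation of state is $Q^2+\Sigma=K+\mu$ with $\Sigma=\langle\delta Q^2\rangle$. The contraction with a closed time loop vanishes by causality. In $d=6$ the other two give

$$
\Sigma=\frac u2\int\kappa^2{\rm d}\kappa\,\big[(\kappa+2Q)^{-1}-2S_\kappa\big],\qquad
S_\kappa=\int_0^\infty\!{\rm d}L\,e^{-\kappa L}\!\int_0^L\!{\rm d}y\;P_y\,(D_\kappa\circ P_L)\,P_{L-y}.\tag{10}
$$

Here $u$ is $g$ times the usual angular factor. Since ${\rm diag}\,P_L=e^{-L^2/8t}$, we may split

$$
D_\kappa\circ P_L=\kappa+Y_1+Y_2,\qquad Y_1=\kappa\,(e^{-L^2/8t}-1),\qquad Y_2=(D_\kappa-\kappa)\circ P_L .\tag{11}
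$$

At first order in $u$ the effects of the three parts add.

The first part turns the bracket in (10) into

$$
(\kappa+2Q)^{-1}-2\kappa(\kappa+Q)^{-2}=-\kappa^{-1}+2Q\kappa^{-2}-2Q^2\kappa^{-3}+\dots
$$

The first two terms shift $\mu$ and $T_c$. The coefficients $2$ and $-2$ are those of the static replica theory [15], which checks (10). They renormalize the gradient and cubic terms by $1-\frac23u\ell$ and $1-2u\ell$, where $\ell$ is the logarithm of the length scale. Therefore

$$
{\rm d}u/{\rm d}\ell=\varepsilon u-2u^2,\qquad u^*=\varepsilon/2,\qquad\eta=-\varepsilon/3 .\tag{12}
$$

Up to a change of the time unit, this part of $\Sigma$ equals $\frac u2K_0\ln K_0$. It leads to $Q=(K+\mu)^{a}$ with $a=\frac12-\frac u4$. Together with the constraint, this is the critical spherical ferromagnet in $2a+2$ dimensions, for which $\lambda/z=(1+3a)/2$ and $X_\infty=a/(1+a)$ [2]. The first part therefore contributes

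$$
\delta a=-u/4,\qquad\delta(\lambda/z)=-3u/8,\qquad\delta X_\infty=-u/9 .\tag{13}
$$

We now extract the divergences of the other two parts. That of $Y_1$ is local. That of $Y_2$ comes from $\tau=t-s\sim\kappa^{-2}\ll t$, where $P_L^C\simeq{\rm erf}(L/2\sqrt\tau)$ and the fluctuation-dissipation theorem holds.

Set $\kappa=1$ and let $q^2$ be the Laplace variable conjugate to $\tau$. A sine transform of one factor in (8) gives

$$
\Pi^R=\frac1{1+q}+\frac2\pi\int_0^\infty\frac{q^2\,{\rm d}p}{(p^2+q^2)\big[p^2+(1+\sqrt{p^2+q^2})^2\big]}=\frac{1-q^2\alpha}{1-q^2},\qquad
\alpha=\frac4\pi\frac{\arctan\sqrt{2q^2-1}}{\sqrt{2q^2-1}} .
$$

The integral becomes elementary on putting $p=q\sinh\beta$, and $\alpha$ is continued analytically to $2q^2<1$. Hence $D^R=1+q^2n(q)$ and $D^C=-N(\tau)$, where $N$ has the Laplace transform $n=(\alpha-1)/(1-q^2\alpha)$.

On slowly varying functions, $Y_2$ therefore acts as $K_0\int{\rm d}\tau\,N\,{\rm erf}(L/2\sqrt\tau)$ plus a local term. Its contribution to $S_\kappa$ is $IK_0/\kappa^3$ plus a local term, with

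$$
I=\int_0^\infty\!{\rm d}\tau\,N(\tau)\int_0^\infty\!{\rm d}L\,L\,e^{-L}\,{\rm erf}\frac{L}{2\sqrt\tau}=\frac4\pi\int_0^\infty\frac{n(q)\,{\rm d}q}{(1+q^2)^2}=1.392 .\tag{14}
$$

Let $t_1$ be the later of the two times of $Y_j$. Replace the cutoff $\kappa<\Lambda$ by $\kappa<\Lambda/\sqrt{t_1}$, and denote the resulting contribution of $Y_1+Y_2$ to $\Sigma$ by $\Sigma_\flat$. This kernel is exactly homogeneous in time. The shell between the two cutoffs adds $\zeta\ln t\,K_0$, with $\zeta=-Iu/2$, and a local term.

The shell thus replaces $K_0$ by $t^{-\zeta}K_0$, which is undone by passing to the new time $t^{1+\zeta}$. This multiplies $a$, $b$ and $\lambda/z$ by $1+\zeta$ and leaves $X_\infty$ unchanged. Since $\Sigma_\flat$ does not alter the scaling dimensions, (2) follows.

We remark that (2) differs from both earlier equilibrium calculations. The van Hove value $z=2(2-\eta)$ of [11] would require $I=1$. The value of [12], where the frequency dependence of the resummed propagator was not evaluated, corresponds to $I=0$.

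It remains to solve $Q^2={\cal K}:=K_0+\delta\mu-\Sigma_\flat$, with $\delta\mu\propto1/t$. For $t\gg s$, $\Sigma_\flat$ decays as $t^{-7/4}$, faster than $Q$. The identity $Q{\cal K}={\cal K}Q$ then forces the leading term $(R,C)\simeq t^{-\lambda/z}(\chi(s),\xi(s))$ to be a zero mode:

$$
{\cal K}^A\chi=0,\qquad{\cal K}^R\xi+{\cal K}^C\chi=0 .\tag{15}
$$

The second equation ties $\xi$ to $\chi$, whence $\lambda_C=\lambda_R$. By homogeneity $\chi=s^{-\theta}$ and $\xi=\xi_0s^{1-\theta}$, so that

$$
\lambda/z=\tfrac32-\theta,\qquad X_\infty=\frac1{(1-\theta)\,\xi_0}.
$$

For a homogeneous kernel, the first equation in (15) is equivalent to ${\cal K}^Rt^\theta=0$. Define the numbers $\sigma_p=t^{1-p}\,\Sigma_\flat^Rt^p$ and $\sigma_C=t^{1/4}\,\Sigma_\flat^Ct^{-1/4}$. To first order, (15) and the constraint ${\rm diag}\,G_0(\delta\mu-\Sigma_\flat)=0$ become

$$
\theta-\tfrac14+t\delta\mu=\sigma_{1/4},\qquad
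\xi_0\big(\tfrac34-\theta+t\delta\mu-\sigma_{3/4}\big)=2+\sigma_C,\qquad
\sqrt{2\pi t}\,\delta\mu={\rm diag}\,G_0\Sigma_\flat ,
$$

where (9) was used in the last equation. Solving, we find

$$
\delta(\lambda/z)=-{\cal A},\qquad\delta\ln X_\infty=-\tfrac83{\cal A}-{\cal B},\tag{16}
$$

$$
{\cal A}=\sigma_{1/4}-\sqrt{t/2\pi}\;{\rm diag}\,G_0\Sigma_\flat,\qquad{\cal B}=\tfrac12\sigma_C+2\sigma_{3/4}-2\sigma_{1/4}.
$$

Both expressions vanish on $K_0$ and on local kernels, so they are finite as $\Lambda\to\infty$.

The outer legs in (10) can be integrated out. Since ${\cal A}$ and ${\cal B}$ are scale invariant, we may fix $t_1=1$ and integrate over the external time instead. We call $f$ the earlier time of $Y_j$, strip off the factors $(t/s)^{1/4}$ and $(ts)^{1/4}$ of (6), and define

$$
\begin{gathered}
H(x)=\int_0^L{\rm d}y\,h_y(x)=\frac{1-e^{-L^2/4x}}{\sqrt{\pi x}},\qquad E(f)=\int_0^f{\rm d}x\,H(x),\\
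m(f)=2\int_0^f\frac{{\rm d}v}{\sqrt v}\,{\rm erf}\frac{L}{2\sqrt{1+f-2v}},\qquad \Omega(f)=\int_0^\infty\frac{H(x)\,{\rm d}x}{\sqrt{f+x}},\\
\Upsilon(f)=2\int_0^\infty\!{\rm d}t\int_0^{\min(t,f)}\!{\rm d}v\,\frac{H(t+f-2v)}{\sqrt{tv}} .
\end{gathered}\tag{17}
$$

There are three terms to consider.

(i) In $\sigma_{1/4}$, the left leg integrates to one and the right leg to $E(f)$.

(ii) In the constraint we use

$$
G_0\int_0^L{\rm d}y\,P_yYP_{L-y}=\frac2\pi\int_0^\infty{\rm d}p\,p\sin(pL)\,g_pYg_p .
$$

The external time integrates to $1/2p^2$, and each term occurs twice. The $p$-integral then attaches $m(f)$ to $Y^R$ and ${\rm erf}(L/2\sqrt{1-f})$ to $Y^C$.

(iii) In $\sigma_C+4\sigma_{3/4}$, the right leg drops out, because $P_y$ leaves the zero mode $(t^{-1/4},4t^{3/4})$ invariant. The external time carries the weight $t^{-1/2}$. The retarded part of the left leg gives $\Omega$ and its symmetric part gives $\Upsilon$.

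Collecting terms, we obtain the weights

$$
\begin{aligned}
w_A&=f^{1/4}\Big[E(f)-\frac{m(f)}{\sqrt{2\pi}}\Big],&\bar w_A&=-\frac{f^{-1/4}}{\sqrt{2\pi}}\,{\rm erf}\frac{L}{2\sqrt{1-f}},\\
w_B&=f^{1/4}\Big[2\sqrt f\,\Omega(1)+\tfrac12\Upsilon(f)-2E(f)\Big],&\bar w_B&=\tfrac12f^{-1/4}\big[\Omega(1)+\Omega(f)\big].
\end{aligned}\tag{18}
$$

Then ${\cal A}=-u(A_1+A_2)$ and ${\cal B}=-u(B_1+B_2)$, where

$$
A_j=\int_0^\infty\!\kappa^2{\rm d}\kappa\int_0^\infty\!{\rm d}L\,e^{-\kappa L}\int_0^1\!{\rm d}f\,\big[Y_j^R(1,f)\,w_A+Y_j^C(1,f)\,\bar w_A\big]\tag{19}
$$

and $B_j$ is the same integral with $w_B,\bar w_B$. Adding (13), the factor $1+\zeta$ and (16) at $u=\varepsilon/2$ yields (3) and (4).

For $j=1$ only $f=1$ enters. There $m(1)=\sqrt{2\pi}\,E(2)$, and the weights take the form $w=\int{\rm d}x\,\varpi(x)H(x)$. We have $\varpi_A=-1$ for $1<x<2$ and $\varpi_A=0$ otherwise, while

$$
\varpi_B=\frac2{\sqrt{1+x}}+\sqrt2\,\ln\frac{\sqrt2+\sqrt{1+x}}{\sqrt{|x-1|}}-\big[2+\sqrt2\ln(1+\sqrt2)\big]\,\Theta(1-x).
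$$

The integrals over $\kappa$ and $L$ turn $H(x)$ into $[x^{3/2}+2^{3/2}-(x+2)^{3/2}]/(4\sqrt2\,x^2)$. This gives

$$
A_1=\frac34\ln\frac{\sqrt2+\sqrt3}{1+\sqrt2}+\frac1{\sqrt2}-\frac34=0.1557,\qquad B_1=-1.443 .\tag{20}
$$

For $j=2$, write (19) as $\int\kappa^2{\cal M}(\kappa)\,{\rm d}\kappa$. At large $\kappa$ two regions contribute.

- For $\tau=1-f\sim\kappa^{-2}$, the fluctuation-dissipation theorem holds up to relative order $\kappa^{-4}$. The static value of $D$ is $1/\Pi^C(1,1)\simeq\kappa+1/2\kappa$.
- For $\tau$ of order one, $D-\kappa\simeq-(2/\kappa)\,Q\circ Q$ and $P_L\simeq-LQ$. From (7), $\partial_fC-R=\tau C/[2f(1+f)]$.

Integrating by parts in $f$ and setting $\Delta=\partial_fw-\bar w$, we obtain

$$
{\cal M}\simeq\int_0^\infty\!{\rm d}L\,e^{-\kappa L}\Big\{\frac{w|_{f=1}}{2\kappa}+\int_0^\infty\!{\rm d}\tau\,\kappa^3N(\kappa^2\tau)\,{\rm erf}\Big(\frac{L}{2\sqrt\tau}\Big)\Delta+\frac{2L}\kappa\int_0^1\!{\rm d}f\,C^3\Big[\Delta+\frac{3\tau w}{2f(1+f)}\Big]\Big\}.\tag{21}
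$$

The time integrals are finite parts. The weights are expanded for small $L$, and in the middle term also for $\tau\sim L^2$.

With $\rho=4\sqrt{2/\pi}\,\ln(1+\sqrt2)$, the expansions needed for the first two terms are

$$
\begin{aligned}
w_A|_{f=1}&\simeq-\frac{\sqrt2-1}{2\sqrt{2\pi}}L^2,&\Delta_A&\simeq\frac{L^2}{8\sqrt\pi},\\
w_B|_{f=1}&\simeq\frac\rho4L^2,&\Delta_B&\simeq-\Big(\frac1{2\sqrt\pi}+\frac\rho{16}\Big)L^2+\frac{L^3}6-\frac{L\tau}2 .
\end{aligned}
$$

The terms of order $L$ cancel. Hence ${\cal M}=c_4\kappa^{-4}+c_5\kappa^{-5}+\dots$, which confirms that (19) converges.

To evaluate $c_4$ and $c_5$ we need (14) with the factor $L$ replaced by $L^2$, $L^3$ and $L\tau$; the values are $3.54$, $12.4$ and $-5.55$. The last term of (21) adds $(0.299,-1.35)$ to $(c_4,c_5)$ for $A$, and $(-1.01,\,6.25)$ for $B$. At the opposite end, ${\cal M}(0)$ follows by quadrature from (9), which gives $D_0^R=(2t)^{-1/2}\,\partial^{1/2}\,s^{1/2}$.

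The only uncontrolled step in evaluating (3) and (4) is the interpolation between these limits. We write

$$
{\cal M}=\int_0^\infty{\rm d}L\,e^{-\kappa L}\Big(\frac{c_4L^3}{6}+\frac{c_5L^4}{24}\Big)F(L)
$$

and fix one parameter $c$ in $F$ from ${\cal M}(0)$. We use

- (a) $F=e^{-L^2/8}/(1+cL^2)$,
- (b) $F=e^{-L^2/8}/(1+cL^2)^{3/2}$,
- (c) $F=e^{-cL^2}$.

The first two retain the gaussian factor of $P_L^C$ and are the more natural choices. The results are listed in table 1.

**Table 1.** The one-loop constants. The last three columns are estimates of $A_2$ and $B_2$.

| | $j=1$ | $c_4$ | $c_5$ | ${\cal M}(0)$ | (a) | (b) | (c) |
|---|---|---|---|---|---|---|---|
| $A$ | 0.1557 | 0.466 | −1.35 | −0.17 | 0.07 | 0.07 | 0.07 |
| $B$ | −1.443 | −1.93 | 11.1 | 2.7 | 0.11 | 0.17 | 0.33 |

We arrive at the estimates

$$
\lambda_C/z=\lambda_R/z\approx\tfrac54-0.51\,\varepsilon,\qquad X_\infty\approx\tfrac13-0.17\,\varepsilon .\tag{22}
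$$

The first coefficient is insensitive to the interpolation, and $A_2$ changes it by only about 7%. The second varies between $0.14$ and $0.18$.

Finally, we return to the rôle of the coupling distribution. At finite times the effective exponents are given by (2)–(4) with $\varepsilon/2$ replaced by the running coupling. From (12), with $\ell=\frac14\ln(t/t_0)$,

$$
u(t)=\frac{\varepsilon}{2+(\varepsilon/u_0-2)(t/t_0)^{-\varepsilon/4}} .\tag{23}
$$

The distribution affects only $u_0$ and $t_0$. Two distributions therefore produce effective values which differ in the fixed proportion

$$
\delta a:\delta(\lambda/z):\delta X_\infty\approx1:1.7:0.6 ,
$$

and these differences disappear only as $t^{-\varepsilon/4}$.

In the $3D$ data of [4], and in the corrected $4D$ data of [5], all three quantities indeed decrease together on passing from binary to gaussian couplings. Only the signs can be compared, since the $\varepsilon$-series of spin glasses converge poorly. For the same reason, (22) should not be evaluated at $\varepsilon=2$ or $3$.

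In six dimensions $u\simeq2/\ln t$, so that

$$
C(t,0)\sim t^{-5/4}(\ln t)^{\kappa_6},\qquad \kappa_6=2.179-2A_2\approx2.0 .
$$

Parisi *et al.* [8] measured a decay exponent $0.995(5)$ in $d=6$, and inferred that the upper critical dimension for this quantity is eight. In the present theory it is six, and their value corresponds to a running coupling $u\approx0.25$.

In summary, we have obtained the autocorrelation exponent, the autoresponse exponent and the limit fluctuation-dissipation ratio of the critical Ising spin glass at first order below six dimensions. The ageing scaling holds with $a=b$ and $\lambda_C=\lambda_R$, and all these quantities are the same for binary and gaussian couplings. Near six dimensions, an apparent dependence on the distribution is a correction to scaling, with a universal direction and a small decay exponent.
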